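\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\title[A short proof of local wellposedness for 3-d periodic NLS]
{A short proof of local wellposedness for the critical nonlinear Schr\"odinger equation on $\mathbb{T}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's theorem that the equation $(i\partial_t+\Delta)u=\pm|u|^pu$, $p\geq2$, is locally wellposed in the critical space $H^{s_c}$, $s_c=\frac32-\frac2p$, on any rectangular $3$-torus. The dispersive input is a single weighted bound for $\iint|u|^p|v|^2$, which we reduce to the case $p=2$ by a pointwise inequality. No paradifferential expansion of the nonlinearity is needed.
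\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem for the nonlinear Schr\"odinger equation (NLS) on a rectangular $3$-torus, rational or irrational. As in \cite{KV,Lee}, we use the coordinates $\T^3=\R^3/\Z^3$, in which the Laplacian is $\Delta=\sum_{j=1}^3\theta_j\partial_{x_j}^2$ with fixed $\theta_j>0$. The problem is
\begin{equation}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=F(u), & F(z)=\pm|z|^pz,\\
u(0)=u_0\in H^{s_c}(\T^3), & s_c=\frac32-\frac2p.
\end{cases}
\end{equation}
The exponent $s_c$ is the one singled out by the scaling symmetry of the equation on $\R^3$. The sign in $F$ plays no role below.

Our purpose is to give a simple proof of the following theorem of Lee \cite{Lee}.

\begin{main}[Local wellposedness]\label{thm:main}
Let $p\geq2$ and $u_0\in H^{s_c}(\T^3)$. For some $T=T(u_0)>0$, the problem \eqref{NLS} has exactly one solution in $C_t([0,T);H^{s_c}(\T^3))\cap X^{s_c}([0,T))$. The same $T$ serves for all data in an $H^{s_c}$-neighborhood of $u_0$, and on this neighborhood the solution map is Lipschitz into $X^{s_c}([0,T))$.
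\end{main}

The space $X^s$ and its companion $Y^s$ are those of Herr, Tataru, and Tzvetkov \cite{HTT}; we recall them in Section~\ref{sec:notation}. The work most relevant to Theorem~\ref{thm:main} is the following.
\begin{enumerate}
\item Scale-invariant Strichartz estimates on tori originate with Bourgain \cite{Bo}. Starting from the decoupling theorem of Bourgain and Demeter \cite{BD}, Killip and Vi\c{s}an \cite{KV} obtained them on all rectangular $3$-tori in $L^q_{t,x}$ for every $q>\frac{10}3$.
\item Herr, Tataru, and Tzvetkov \cite{HTT} treated $p=4$ on the square torus, building on the $U^p$, $V^p$ theory of \cite{HHK}. Ionescu and Pausader \cite{IP} made this result global for large data in the defocusing case. Even powers on irrational tori were treated in \cite{GOW,St,KV}. All of these arguments expand the nonlinearity as a polynomial.
\item Lee \cite{Lee} reached all $p\geq2$. For $p>2$ he replaced the polynomial expansion by up to three successive applications of Bony's linearization \cite{Bony}. The frequency interactions that result are estimated separately, with case distinctions at $p=3$ and $p=4$.
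\item Kwak and Kwon \cite{KK} proved a much more general theorem, which in three dimensions covers all $p>\frac43$. They combine Bony's linearization with a new bilinear estimate, derived from Galilean symmetry and Besov regularity in time, and with a new function space adapted to that estimate. Luo \cite{Luo} extended their framework to waveguides.
\end{enumerate}

Like \cite{KK}, we regard $F(u)$ as $u$ multiplied by a potential. The difference is that we never decompose this potential in frequency and use only its \emph{size}. The proof rests on the weighted estimate
\begin{equation}\label{weighted}
\int_0^T\!\!\int_{\T^3}|u|^p|v|^2\,dx\,dt\lesssim\|u\|_{Y^{s_c}}^p\|v\|_{Y^0}^2 .
\end{equation}
Since $u$ enters the left side only through $|u|$, it is irrelevant whether $p$ is an even integer. The best constant in front of $\|v\|_{Y^0}^2$ defines a norm of $u$, which can take the place of the $L^\infty$ norm in the textbook proof of Moser's composition estimate. This norm is also small on short time intervals, so large data require no further estimates.

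Several of the devices we use are borrowed. The case $p=2$ of \eqref{weighted} is a rearrangement of the usual computation with frequency cubes, for which see \cite{HTT,KV} and \cite[Section 3.1]{Lee}. The passage to $p>2$ is Hedberg's trick \cite{He} of splitting a dyadic sum at a scale that depends on the point. Comparing $F(u)$ with $F(u_{\leq N})$ is the standard way to prove Moser's estimate; see \cite[Appendix A]{Tao}. Weaker norms that shrink with the time interval are used in \cite{IP,KK}.

The paper is arranged as follows. Section~\ref{sec:notation} recalls the function spaces and the two results that we quote, both of which are linear: the Strichartz estimate and a duality bound for the Duhamel integral. Section~\ref{sec:contraction} proves \eqref{weighted}, the contraction estimate, and Theorem~\ref{thm:main}.

We do not recover the range $\frac43<p<2$ of \cite{KK}. The hypothesis $p\geq2$ is used in our proof of \eqref{weighted}, and again to ensure that $F$ is of class $C^3$.

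\section{Notation and preliminary results}\label{sec:notation}

Spacetime norms, and integrals written $\iint$, are taken over $[0,T)\times\T^3$, where $0<T\leq1$. Implicit constants may depend on $p$ and the $\theta_j$, but never on $T$. Derivatives of functions on $\C^m$ are understood in the real sense.

The letters $K,M,N$ denote dyadic numbers $1,2,4,\ldots$. Fix a smooth radial $\phi:\R^3\to[0,1]$ that equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $u_{\leq N}$ be the result of applying the spatial Fourier multiplier $\phi(\xi/N)$ to $u$. Put $u_{\leq1/2}=0$ and $u_N=P_Nu=u_{\leq N}-u_{\leq N/2}$. For $C\subset\Z^3$, let $P_C$ be the sharp Fourier projection to $C$.

\begin{definition}
Consider partitions $0=t_0<\dots<t_n=T$. An \emph{atom} is a step function $\sum_{k=1}^n c_k1_{[t_{k-1},t_k)}$ with $c_k\in\C$ and $\sum|c_k|^2\leq1$. The space $U^2$ consists of the sums $\sum\lambda_ja_j$ with $a_j$ atoms and $(\lambda_j)\in\ell^1$, normed by the infimum of $\sum|\lambda_j|$. The space $V^2$ consists of the right-continuous $a:[0,T)\to\C$ for which
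\[
\|a\|_{V^2}^2=\sup_{\{t_k\}}\sum_{k=1}^n|a(t_k)-a(t_{k-1})|^2
\]
is finite, where $a(T)$ is read as $0$.
\end{definition}

\begin{definition}
For $u:[0,T)\to H^s(\T^3)$, let $a_\xi(t)$ be the Fourier coefficient of $e^{-it\Delta}u(t)$ at $\xi\in\Z^3$. The Banach spaces $X^s=X^s([0,T))$ and $Y^s=Y^s([0,T))$ are defined by the norms
\[
\|u\|_{X^s}^2=\sum_{\xi}\langle\xi\rangle^{2s}\|a_\xi\|_{U^2}^2,\qquad
\|u\|_{Y^s}^2=\sum_{\xi}\langle\xi\rangle^{2s}\|a_\xi\|_{V^2}^2 .
\]
For $\C^m$-valued $u$ we also sum over the components.
\end{definition}

Up to absolute constants, these are the restrictions to $[0,T)$ of the norms in \cite{HTT}.

\begin{remark}\label{rem:basic}
The following properties can be read off from the definitions. First,
\[
\sup_t\|u(t)\|_{H^s}\leq\|u\|_{Y^s}\lesssim\|u\|_{X^s},\qquad \|e^{it\Delta}f\|_{X^s}\leq\|f\|_{H^s}.
\]
Restriction to a subinterval does not increase the $X^s$ norm, and neither does a time translation of the function together with its interval. A spatial Fourier multiplier acts on each $a_\xi$ by a scalar, so its norm on $X^s$ or $Y^s$ is at most the supremum of its symbol. In particular, spatial translations are isometries. For the same reason,
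\[
\|v\|_{Y^0}^2=\sum_C\|P_Cv\|_{Y^0}^2,\qquad \|u\|_{Y^s}^2\sim\sum_NN^{2s}\|u_N\|_{Y^0}^2,
\]
where $C$ runs over any partition of $\Z^3$, and likewise with $X$ in place of $Y$.
\end{remark}

We write
\[
\I f(t)=\int_0^te^{i(t-t')\Delta}f(t')\,dt'.
\]
For $f\in L^1_{t,x}$ this integral converges in $H^{-2}(\T^3)$. When $p\geq2$, Sobolev embedding gives $H^{s_c}\subset L^{3p/2}\subset L^{p+1}$. Thus $\I F(u)$ is defined for all $u\in L^\infty_tH^{s_c}_x$. For $u\in C_tH^{s_c}_x$, equation \eqref{NLS} is equivalent to $u=e^{it\Delta}u_0-i\I F(u)$.

Here are the two results that we quote.

\begin{proposition}[Duality; {\cite[Proposition 2.11]{HTT}}]\label{prop:duality}
If $f\in L^1_tL^2_x$, then $\I f\in X^0$ and
\[
\|\I f\|_{X^0}\lesssim\sup_{\|v\|_{Y^0}\leq1}\Big|\iint f\,\overline v\,\Big|.
\]
\end{proposition}

This is stated in \cite{HTT} for the square torus. After $f$ and $v$ are multiplied by $e^{-it\Delta}$, however, the statement no longer involves the metric.

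\begin{theorem}[Strichartz estimates; {\cite[Theorem 1.1 and Section 1.1]{KV}}]\label{thm:strichartz}
Let $\frac{10}3<q\leq\infty$. If the spatial Fourier support of $u\in Y^0$ lies in a cube of side length $N$, with any center, then
\[
\|u\|_{L^q_{t,x}}\lesssim_q N^{\frac32-\frac5q}\|u\|_{Y^0}.
\]
\end{theorem}

The case $q=\infty$ is just Bernstein's inequality.

\section{The contraction mapping estimate}\label{sec:contraction}

Fix $p\geq2$, so that $\frac12\leq s_c<\frac32$. For measurable $f:[0,T)\times\T^3\to\C^m$, define
\[
\|f\|_Z=\|f\|_{Z([0,T))}=\sup_{\|v\|_{Y^0}\leq1}\Big(\iint|f|^p|v|^2\Big)^{1/p}.
\]
This is a supremum of weighted $L^p$ norms, so it obeys the triangle inequality. The choice $v=1$ shows that it dominates the $L^p_{t,x}$ norm. In this notation, \eqref{weighted} reads as follows.

\begin{proposition}[Weighted estimate]\label{prop:weighted}
For all $u\in Y^{s_c}$ we have $\|u\|_Z\lesssim\|u\|_{Y^{s_c}}$.
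\end{proposition}

From it we will deduce the estimates needed for the fixed point argument.

\begin{proposition}[Contraction estimate]\label{prop:contraction}
Let $u,\tilde u\in Y^{s_c}$. Then $\I F(u)\in C_tH^{s_c}_x\cap X^{s_c}$, and
\begin{align}
\|\I F(u)\|_{X^{s_c}}&\lesssim\|u\|_Z^p\|u\|_{Y^{s_c}},\label{selfmap}\\
\|\I[F(u)-F(\tilde u)]\|_{X^{s_c}}&\lesssim A^{p-1}B\,\|u-\tilde u\|_{Y^{s_c}},\label{difference}
\end{align}
where $A=\|u\|_Z+\|\tilde u\|_Z$ and $B=\|u\|_{Y^{s_c}}+\|\tilde u\|_{Y^{s_c}}$.
\end{proposition}

Since $A\lesssim B$, the bound \eqref{difference} contains the main estimate of \cite{Lee}.

\subsection{The weighted estimate for the cubic NLS}

For $p=2$, Proposition~\ref{prop:weighted} is the following lemma.

\begin{lemma}\label{lem:cubic}
We have $\|uv\|_{L^2_{t,x}}\lesssim\|u\|_{Y^{1/2}}\|v\|_{Y^0}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $u$ and $v$ have bounded spatial Fourier support. We also normalize $\|v\|_{Y^0}=1$. Write
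\[
|u|^2=\sum_NW_N,\qquad W_N=|u_{\leq N}|^2-|u_{\leq N/2}|^2 .
\]
The function $W_N$ has Fourier support in $\{|\xi|\leq4N\}$, and $|W_N|\leq2|u_N|\sum_{M\leq N}|u_M|$.

Partition $\Z^3$ into cubes $C$ of side length $N$. The integral of $W_N\,P_Cv\,\overline{P_{C'}v}$ vanishes unless $\operatorname{dist}(C,C')\leq4N$, a relation we denote by $C\sim C'$. Each $C$ is related to $O(1)$ cubes $C'$. We apply H\"older's inequality, Theorem~\ref{thm:strichartz} with $q=\frac{24}7>\frac{10}3$, and Cauchy--Schwarz in $C$:
\[
\Big|\iint W_N|v|^2\Big|
\leq\|W_N\|_{L^{12/5}_{t,x}}\sum_{C\sim C'}\|P_Cv\|_{L^{24/7}_{t,x}}\|P_{C'}v\|_{L^{24/7}_{t,x}}
\lesssim N^{\frac1{12}}\|W_N\|_{L^{12/5}_{t,x}}.
\]
By H\"older's inequality and Theorem~\ref{thm:strichartz} again,
\[
\|W_N\|_{L^{12/5}_{t,x}}\lesssim\sum_{M\leq N}\|u_N\|_{L^4_{t,x}}\|u_M\|_{L^6_{t,x}}
\lesssim\sum_{M\leq N}N^{\frac14}M^{\frac23}\|u_N\|_{Y^0}\|u_M\|_{Y^0}.
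\]
Summing over $N$ and using Schur's test, we get
\[
\iint|u|^2|v|^2\lesssim\sum_N\sum_{M\leq N}\Big(\frac MN\Big)^{\frac16}\|u_N\|_{Y^{1/2}}\|u_M\|_{Y^{1/2}}\lesssim\|u\|_{Y^{1/2}}^2.\qedhere
\]
\end{proof}

\subsection{The weighted estimate for $p>2$}

For larger powers, we bound $|u|^p$ pointwise by a quadratic expression.

\begin{proof}[Proof of Proposition~\ref{prop:weighted} for $p>2$]
Normalize $\|u\|_{Y^{s_c}}=1$, and define $S=S(t,x)\geq0$ by
\[
S^2=\sum_NN^{2-\frac4p}|u_N|^2 .
\]
Then $|u_N|\leq N^{\frac2p-1}S$. Bernstein's inequality also gives $|u_N|\lesssim N^{\frac32-s_c}=N^{\frac2p}$. We use the second bound for $N\leq S$ and the first for $N>S$. As $0<\frac2p<1$, almost everywhere we have
\[
|u|\lesssim\sum_{N\leq S}N^{\frac2p}+S\sum_{N>S}N^{\frac2p-1}\lesssim S^{\frac2p},
\]
that is, $|u|^p\lesssim S^2$. Now let $\|v\|_{Y^0}\leq1$. Applying Lemma~\ref{lem:cubic} to each $u_N$, we find
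\[
\iint|u|^p|v|^2\lesssim\sum_NN^{2-\frac4p}\|u_Nv\|_{L^2_{t,x}}^2\lesssim\sum_NN^{3-\frac4p}\|u_N\|_{Y^0}^2\lesssim1,
\]
because $3-\frac4p=2s_c$.
\end{proof}

\subsection{Controlling the nonlinearity}

We use two properties that $Z$ shares with $L^\infty$. The first is the inequality
\begin{equation}\label{holder}
\iint|f|^{p-1}|g|\,|w|\,|v|\leq\|f\|_Z^{p-1}\|g\|_Z\|w\|_{Y^0}\|v\|_{Y^0}.
\end{equation}
For $w=v$ this is H\"older's inequality for the measure $|v|^2\,dx\,dt$. The general case, including vector-valued $w$, follows by Cauchy--Schwarz.

The second is that the $Z$ norm is invariant under spatial translations, because the $Y^0$ norm is. The operators $u\mapsto u_{\leq N}$ and $u\mapsto\nabla u_N$ are convolutions with kernels of $L^1(\T^3)$ norm $O(1)$ and $O(N)$, respectively. Minkowski's inequality therefore yields
\begin{equation}\label{bernstein}
\|u_{\leq N}\|_Z\lesssim\|u\|_Z,\qquad\|\nabla u_N\|_Z\lesssim N\|u\|_Z .
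\end{equation}

We prove the next lemma for vector-valued $u$, so that it will also cover differences.

\begin{lemma}[Moser-type estimate]\label{lem:moser}
Let $H:\C^m\to\C$ be of class $C^2$ and positively homogeneous of degree $p+1$. If $u\in Y^{s_c}$ takes values in $\C^m$, then $\I H(u)\in C_tH_x^{s_c}\cap X^{s_c}$ and
\[
\|\I H(u)\|_{X^{s_c}}\lesssim_H\|u\|_Z^p\|u\|_{Y^{s_c}}.
\]
\end{lemma}

\begin{proof}
By homogeneity, $|D^kH(z)|\lesssim|z|^{p+1-k}$ for $k=0,1,2$. In particular $H(u)\in L^\infty_tL^1_x$, so Proposition~\ref{prop:duality} applies to $P_NH(u)$. We must therefore estimate $\iint H(u)\overline{v_N}$ for $\|v\|_{Y^0}\leq1$. Put $g=u_{\leq N/2}$ and split
\[
H(u)=[H(u)-H(g)]+H(g).
\]

For the first part we have $|H(u)-H(g)|\lesssim(|u|+|g|)^p|u-g|$. Hence, by \eqref{holder} and \eqref{bernstein},
\begin{equation}\label{high}
\Big|\iint[H(u)-H(g)]\,\overline{v_N}\,\Big|\lesssim\|u\|_Z^p\|u-g\|_{Y^0}\leq\|u\|_Z^p\sum_{M\geq N}\|u_M\|_{Y^0}.
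\end{equation}

The second part vanishes if $N=1$. If $N\geq2$, then $\|\Delta^{-1}v_N\|_{Y^0}\lesssim N^{-2}$. Since $g$ is smooth in $x$, the ordinary chain rule gives
\[
|\Delta H(g)|\lesssim|g|^p|\Delta g|+|g|^{p-1}|\nabla g|^2
\lesssim|g|^p|\Delta g|+|g|^{p-1}\sum_{K\leq M<N}|\nabla u_K||\nabla u_M|.
\]
We integrate by parts and apply \eqref{holder} and \eqref{bernstein}, placing $\nabla u_K$ in $Z$ and placing $\Delta g$ and $\nabla u_M$ in $Y^0$. This gives
\begin{equation}\label{low}
\begin{aligned}
\Big|\iint H(g)\,\overline{v_N}\,\Big|&=\Big|\iint\Delta H(g)\,\overline{\Delta^{-1}v_N}\,\Big|\\
&\lesssim N^{-2}\|u\|_Z^p\Big(\|\Delta g\|_{Y^0}+\sum_{K\leq M<N}KM\|u_M\|_{Y^0}\Big)\\
&\lesssim\|u\|_Z^p\sum_{M<N}\Big(\frac MN\Big)^2\|u_M\|_{Y^0}.
\end{aligned}
\end{equation}

Together, \eqref{high} and \eqref{low} show that
\[
N^{s_c}\|P_N\I H(u)\|_{X^0}\lesssim\|u\|_Z^p\sum_M\min\Big\{\Big(\frac NM\Big)^{s_c},\Big(\frac MN\Big)^{2-s_c}\Big\}M^{s_c}\|u_M\|_{Y^0}.
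\]
As $0<s_c<2$, Schur's test bounds the $\ell^2$ norm in $N$ of the right side by a constant times $\|u\|_Z^p\|u\|_{Y^{s_c}}$. This proves the estimate. It also shows that $\sum_NP_N\I H(u)$ converges in $X^{s_c}$, hence in $H^{s_c}$ uniformly in $t$. Each term is continuous in $t$, so the sum is too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
The function $F$ is of class $C^3$. Indeed, it is a polynomial when $p=2$, and otherwise it is smooth away from $0$ and homogeneous of degree $p+1>3$. Lemma~\ref{lem:moser} with $H=F$ gives the first assertion and \eqref{selfmap}.

For \eqref{difference}, define $H:\C^3\to\C$ by
\[
H(z_1,z_2,\zeta)=\int_0^1DF\big(\sigma z_1+(1-\sigma)z_2\big)\zeta\,d\sigma .
\]
This function is of class $C^2$, positively homogeneous of degree $p+1$, and real-linear in $\zeta$. By the fundamental theorem of calculus, for every $\lambda>0$,
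\[
F(u)-F(\tilde u)=\lambda^{-1}H(\mathbf u),\qquad\text{where}\quad\mathbf u=\big(u,\tilde u,\lambda(u-\tilde u)\big).
\]
We may assume $u\neq\tilde u$, so that $A>0$, and we choose $\lambda=A/\|u-\tilde u\|_{Y^{s_c}}$. Proposition~\ref{prop:weighted} then gives $\|\mathbf u\|_Z\lesssim A$ and $\|\mathbf u\|_{Y^{s_c}}\leq B+A\lesssim B$. By Lemma~\ref{lem:moser},
\[
\|\I[F(u)-F(\tilde u)]\|_{X^{s_c}}\lesssim\lambda^{-1}A^pB=A^{p-1}B\,\|u-\tilde u\|_{Y^{s_c}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first observe that every $u\in X^{s_c}([0,T))$ satisfies
\begin{equation}\label{shrink}
\|u\|_{Z([0,\tau))}\to0\qquad\text{as }\tau\downarrow0.
\end{equation}
To see this, note that $\|f\|_{Z([0,\tau))}\leq\tau^{1/p}\|f\|_{L^\infty_{t,x}}$, because $\|v(t)\|_{L^2}\leq\|v\|_{Y^0}$. Applying this to $u_{\leq N}$, and Proposition~\ref{prop:weighted} to $u-u_{\leq N}$, we obtain
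\[
\|u\|_{Z([0,\tau))}\lesssim\tau^{\frac1p}N^{\frac32}\|u\|_{X^{s_c}([0,T))}+\|u-u_{\leq N}\|_{X^{s_c}([0,T))}.
\]
Letting $\tau\to0$ and then $N\to\infty$ proves \eqref{shrink}.

\smallskip
\noindent\textbf{Existence and Lipschitz dependence.}
Let $R=\|u_0\|_{H^{s_c}}+1$, and let $\delta\in(0,1]$ be a number to be fixed in terms of $R$. By \eqref{shrink}, there is $T\in(0,1]$ with $\|e^{it\Delta}u_0\|_Z\leq\delta$. Set
\begin{align*}
\mathcal U&=\{f\in H^{s_c}:\ \|f\|_{H^{s_c}}<R,\ \|e^{it\Delta}f\|_Z<2\delta\},\\
\mathcal B&=\{u\in C_tH^{s_c}_x\cap X^{s_c}:\ \|u\|_{X^{s_c}}\leq2R,\ \|u\|_Z\leq3\delta\}.
\end{align*}
By Proposition~\ref{prop:weighted} and Remark~\ref{rem:basic}, $\mathcal U$ is an open neighborhood of $u_0$, and $\mathcal B$ is a nonempty closed subset of $X^{s_c}$. For $u,\tilde u\in\mathcal B$, Propositions~\ref{prop:weighted} and~\ref{prop:contraction} give
\begin{align*}
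\|\I F(u)\|_{X^{s_c}}+\|\I F(u)\|_Z&\leq C_0\delta^pR,\\
\|\I F(u)-\I F(\tilde u)\|_{X^{s_c}}&\leq C_0\delta^{p-1}R\,\|u-\tilde u\|_{X^{s_c}},
\end{align*}
with $C_0$ independent of $\delta$, $R$, and $T$.

Fix $\delta$ so that $C_0\delta^{p-1}R\leq\frac12$. Then $C_0\delta^pR\leq\delta\leq R$. Hence, for every $f\in\mathcal U$, the map
\[
\Phi_f(u)=e^{it\Delta}f-i\I F(u)
\]
sends $\mathcal B$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point solves \eqref{NLS} with datum $f$. The fixed points $u,\tilde u$ belonging to $f,\tilde f\in\mathcal U$ satisfy
\[
\|u-\tilde u\|_{X^{s_c}}\leq\|f-\tilde f\|_{H^{s_c}}+\tfrac12\|u-\tilde u\|_{X^{s_c}},
\]
which gives the Lipschitz dependence.

\smallskip
\noindent\textbf{Uniqueness.}
Let $u,\tilde u\in C_t([0,T);H^{s_c})\cap X^{s_c}([0,T))$ be any two solutions with the same datum. Let $t_0$ be the supremum of the $t<T$ for which they agree on $[0,t]$, and suppose that $t_0<T$. By continuity $u(t_0)=\tilde u(t_0)$, so after a time translation we may assume $t_0=0$.

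Now apply \eqref{difference} on $[0,\tau)$. As $\tau\to0$, the quantity $B$ stays bounded by Remark~\ref{rem:basic}, while $A\to0$ by \eqref{shrink}. For small $\tau$ we conclude that
\[
\|u-\tilde u\|_{X^{s_c}([0,\tau))}\leq\tfrac12\|u-\tilde u\|_{X^{s_c}([0,\tau))}.
\]
Thus $u=\tilde u$ on $[0,\tau)$, which contradicts the definition of $t_0$. \qed

\end{document}
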